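\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\mathfrak e}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\case}[1]{\par\noindent\underline{#1}\par\nobreak}
\renewcommand{\labelenumi}{(\roman{enumi})}
\title[Non-$G$-cr semisimple subgroups]{Non-$G$-completely reducible semisimple subgroups of the exceptional algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of exceptional type over an algebraically closed field of characteristic $p>0$. Stewart listed the root systems of the simple subgroups of $G$ which are not $G$-completely reducible. We remove the hypothesis of simplicity, in every characteristic. We also prove a conjecture of Litterick, Stewart and Thomas: if $p\neq2$, then in any connected reductive group the product of two commuting, connected, completely reducible subgroups is completely reducible.
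\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. A subgroup of $G$ is \emph{$G$-completely reducible} ($G$-cr), in the sense of Serre \cite{Ser}, if it lies in a Levi factor of every parabolic subgroup containing it. A connected reductive subgroup is $G$-cr precisely when its derived group is, so for such subgroups it is enough to consider the semisimple ones.

Suppose $G$ is simple of exceptional type. Liebeck and Seitz \cite{LS96} gave bounds on $p$ above which all semisimple subgroups of a given type are $G$-cr. Stewart \cite{Ste} made the bounds exact for \emph{simple} subgroups, by listing the types which occur among non-$G$-cr subgroups for each $G$ and $p$; the list is corrected in \cite{LST}. The conjugacy classes of non-$G$-cr semisimple subgroups have been studied for $G_2$ and $F_4$ by Stewart \cite{SteG2,SteF4}. Litterick and Thomas classified them in good characteristic \cite{LT18}, and in bad characteristic when every simple factor has rank at least $3$ \cite{LT23}. In the latter case the only non-simple type is $B_3^2$, in $E_8$ with $p=2$. These results leave open which types occur in $E_6$, $E_7$ and $E_8$ in bad characteristic once factors of rank $1$ or $2$ are allowed.

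Our main theorem settles this question. We write $Y\sub M$ if $Y$ is the type of a non-trivial semisimple subgroup of a group of type $M$ over $k$.

\begin{T1}
Let $G$ be a simple algebraic group of exceptional type in characteristic $p>0$, and let $\Psi$ be a root system with at least two irreducible components. Then $G$ has a non-$G$-cr semisimple subgroup of type $\Psi$ if and only if $(G,p,\Psi)$ appears in Table \ref{t1}.
\end{T1}

\begin{table}[ht]
\begin{tabular}{|c|c|l|}\hline
$G$&$p$&$\Psi$\\\hline\hline
$F_4$&$3$&$A_1^2$\\
&$2$&$A_1Y$ with $Y\sub A_2$ or $B_2$\\\hline\hline
$E_6$&$5$&$A_1^2$\\
&$3$&$A_1^2$, $A_1^3$\\
&$2$&$A_1Y$ with $Y\sub A_2^2$, $B_2$ or $G_2$\\\hline\hline
$E_7$&$5$&$A_1^2$, $A_1A_2$\\
&$3$&$A_1Y$ with $Y\sub A_1A_3$ or $G_2$\\
&$2$&$A_1Y$ with $Y\sub A_5$ or $A_1B_3$;\\
&&$A_2^2$, $A_2B_2$, $B_2^2$, $B_2G_2$, $A_1B_2^2$\\\hline\hline
$E_8$&$7$&$A_1^2$, $A_1G_2$\\
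&$5$&$A_1Y$ with $Y\sub A_1A_2$ or $A_3$\\
&$3$&$A_1Y$ with $Y\sub D_5$; \ $A_2Y$ with $Y\sub B_3$\\
&$2$&$A_1Y$ with $Y\sub E_6$ or $B_5$; \ $A_2^2$;\\
&&$B_2Y$ with $Y=A_2,B_2,G_2,A_3,B_3,A_4,B_4,B_2^2$;\\
&&$B_3Y$ with $Y=A_2,G_2,B_3$\\\hline
\end{tabular}
\medskip
\caption{Types of non-simple, non-$G$-cr semisimple subgroups}\label{t1}
\end{table}

Together with the simple case, this decides for every root system whether all connected reductive subgroups of $G$ with that root system are $G$-cr. The answer cannot be read off factor by factor, as the sufficient condition in \cite[Corollary 2]{Ste} can. For instance, when $p=2$ the group $E_8$ has non-cr subgroups of types $A_2$, $B_2$, $A_3$ and $D_4$, yet all its subgroups of types $A_2A_3$, $A_3^2$ and $B_2D_4$ are cr. The rows for $F_4$ and for good $p$ belong to the cases treated in \cite{SteF4} and \cite{LT18}; we include them for completeness.

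In odd characteristic the proof rests on our second result. Bate, Martin and R\"ohrle \cite[Theorem 1.3]{BMR08} proved it when $p$ is good for $G$ or $p>3$. That $p\ne2$ should suffice is conjectured in \cite[Remark 1.12]{LST}; see also \cite[\S1]{LT23}.

\begin{T2}
Let $G$ be any connected reductive group and suppose $p\neq2$. A connected reductive subgroup of $G$ is $G$-cr if and only if each of its simple factors is $G$-cr. In particular, the product of two commuting connected $G$-cr subgroups is $G$-cr.
\end{T2}

The hypothesis on $p$ is necessary, by an example of Liebeck \cite[\S5]{BMR08} and by the subgroup $B_3^2$ of \cite{LT23}. We do not enumerate the conjugacy classes of the subgroups in Theorem 1.

\section{Notation}

Subgroups are closed, and simple and semisimple groups are connected. The \emph{type} of such a group is its root system, with $B_1=A_1$, $C_2=B_2$, $D_2=A_1^2$ and $D_3=A_3$. Simple roots are numbered as in Bourbaki. A \emph{Levi subgroup} is a Levi factor of a parabolic subgroup, and a \emph{subsystem subgroup} is a semisimple subgroup normalised by a maximal torus. A subgroup of a reductive group $K$ is \emph{irreducible in $K$} if it lies in no proper parabolic subgroup of $K$. A connected reductive subgroup $M$ of $G$ is \emph{hereditary} if its subgroups are $M$-cr exactly when they are $G$-cr. This property is transitive.

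We write $L(\mu)$, $V(\mu)$, $H^0(\mu)$ and $T(\mu)$ for the simple, Weyl, induced and tilting modules of highest weight $\mu$ \cite{Jan}. Tilting modules have vanishing $H^1$. Small modules are often named by their dimensions.

Throughout, $E$ is a simple group of type $E_8$ and $\e$ is its Lie algebra. If $K$ is a Levi subgroup of $E$ and $Z=Z(K)^\circ$, then $\e_\chi$ is the $Z$-weight space of weight $\chi$. For $\chi\ne0$, a non-zero $\e_\chi$ is a trivial or minuscule simple $K'$-module \cite{ABS}.

A cocharacter $\lambda$ of a reductive group defines a parabolic subgroup $P_\lambda=LQ$, where $L$ is the centraliser of $\lambda$, and a projection $\pi:P_\lambda\to L$. The unipotent radical $Q$ is filtered by its \emph{levels}. These are $L$-modules which together have the composition factors of $\mathrm{Lie}(Q)$. In $E$ they are isomorphic to sums of the modules $\e_\chi$ for $L$ \cite{ABS}.

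\section{Outline}

Write a non-$G$-cr semisimple subgroup as $X=X_1Y$, with $X_1$ a well-chosen simple factor. If $Y$ has small rank, nearly every type occurs and there is little to prove. If $Y$ has large rank, then $X_1$ centralises a large torus and so lies in a small Levi subgroup. We then bound the type of $Y$ by computing a centraliser. This avoids listing the irreducible subgroups of the large Levi subgroups.

For odd $p$, Theorem 2 lets us take $X_1$ to be non-$G$-cr. Each reflection in the Weyl group of its centraliser then yields a smaller reductive group in which $X_1$ is still non-cr, and this is very restrictive. Centralisers of cr subgroups and fixed points of linearly reductive groups are also the main tools of \cite{BMR08}.

For $p=2$ we use the cohomological method of \cite{LS96} and \cite{Ste}. Some composition factor of a unipotent radical has non-zero $H^1$. By the K\"unneth formula exactly one simple factor of $X$ acts non-trivially on it, and this factor is our $X_1$.

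The examples are all built from non-semisimple modules and one subgroup from \cite{LT23}, apart from those for $p=7$, which come from \cite{LT18}.

\section{Preliminaries}

We begin by collecting the known results that we need.

\begin{lemma}\label{gen}
Let $G$ be connected reductive.
\begin{enumerate}
\item Normal subgroups of $G$-cr subgroups are $G$-cr. A connected reductive subgroup is $G$-cr if its derived group is.
\item Let $N$ be $G$-cr and $C=C_G(N)^\circ$. Then $C$ is reductive, and $N$ is irreducible in $C_G(Z)$ for each maximal torus $Z$ of $C$. For $Y\le C$, the group $NY$ is $G$-cr if and only if $Y$ is $C$-cr.
\item If a linearly reductive group $F$ acts on $G$, then $C_G(F)^\circ$ is hereditary. Levi subgroups and their derived groups are hereditary.
\item Complete reducibility is preserved and reflected by isogenies. In a direct product it can be tested on the projections.
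\item If $p$ exceeds the rank of each simple factor of $G$, then all connected reductive subgroups are $G$-cr.
\item Theorem 2 holds if $p$ is good for $G$ or $p>3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)--(iv) see \cite[2.12, 3.5, 3.10, 3.12, 3.21, 3.22]{BMR05} and \cite[3.7, 3.9]{BMR08}. Part (v) is \cite[Th\'eor\`eme 4.4]{Ser}, and (vi) is \cite[Theorem 1.3]{BMR08} with induction on the number of factors.
\end{proof}

\begin{lemma}\label{known}
Let $G$ be exceptional and $X$ a non-$G$-cr simple subgroup.
\begin{enumerate}
\item If $p$ is good, then either $p=5$, $G=E_6$ or $E_7$ and $X=A_1$; or $p=7$, $G=E_7$ or $E_8$ and $X=A_1$ or $G_2$. All these cases occur \cite{LT18}.
\item If $p$ is odd and $\rk X\ge3$, then $(X,G,p)=(C_3,E_8,3)$. The case $(B_3,E_6,2)$ occurs \cite{LT23}.
\item If $p=5$, then $X\neq G_2$ \cite[Theorem 1]{Ste}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{mod}
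\begin{enumerate}
\item A module of dimension at most $\ell p$ for a simple group of rank $\ell$ is semisimple \cite{McN}.
\item Let $V$ be a simple $X$-module with $H^1(X,V)\ne0$. If $p=3$ and $X=B_2$ or $G_2$, then $\dim V\ge49$. If $p=2$, then $\dim V=9$ for $X=A_2$, $\dim V\ge14$ for $X=A_3$, and $\dim H^1(X,V)=1$ for $X=B_2$. (See \cite[\S4]{Ste} and the references there.)
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[\S4]{Ste}}]\label{proj}
Let $X\le P_\lambda=LQ$ be semisimple, acting on $Q$ through $\pi$.
\begin{enumerate}
\item The map $\pi$ sends each simple factor of $X$ isomorphically onto its image, except that for $p=2$ a factor $SO_{2n+1}$ may have image $Sp_{2n}$.
\item If $H^1(X,M)=0$ for every level $M$ of $Q$, then $X$ is $Q$-conjugate to $\pi(X)$.
\item If $P_\lambda$ is minimal subject to containing $X$, then $\pi(X)$ is irreducible in $L$, and so is cr.
\end{enumerate}
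\end{lemma}

An irreducible subgroup of $SL(V)$ acts irreducibly on $V$. For an irreducible subgroup of $SO(V)$, the module $V$ is an orthogonal sum of inequivalent non-degenerate simple modules, with one proviso. When $p=2$, one summand may instead be a $2m$-space on which the subgroup acts as an irreducible subgroup of $B_{m-1}$, the stabiliser of a non-singular vector \cite[pp.~32--33]{LS96}. This gives the following lists.

\begin{lemma}\label{irr}
Let $p=2$.
\begin{enumerate}
\item Let $H$ be simple of rank at least $2$ and irreducible in a Levi subgroup $K$ of $E$ with $\rk K'\le5$. Then $H=K'$, or $H<K'$ is one of
\begin{gather*}
A_2<A_2^2,\quad A_2<D_4,\quad B_2<A_3,\quad B_2<D_5,\quad G_2<D_4,\quad G_2<A_5,\\
A_3<A_5,\quad B_3<D_4,\quad C_3<A_5,\quad B_4<D_5.
\end{gather*}
The subgroups $G_2$ and $A_3$ of $A_5$ lie in $C_3$, and $G_2<D_4$ lies in $B_3$.
\item The groups $A_2$, $A_4$ and $A_6$ have no proper irreducible semisimple subgroups. Those of $A_5$ have rank at most $3$, and $E_6$ has none of rank $5$.
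\item An irreducible semisimple subgroup of $D_5$ of rank at least $4$ contains $D_3$ or has maximal rank in $B_4$. An irreducible subgroup of $D_6$ lies in $B_5$ if it is simple of rank $5$, or if it has a trivial composition factor on the natural module.
\end{enumerate}
\end{lemma}
\begin{proof}
For the classical groups, compare the description above with the simple modules of dimension at most $12$ in \cite{Lub}. Note that the natural module of $Sp_{2m}$ has no invariant quadratic form for $m\geq1$. Note also that a subgroup of $B_{n-1}<D_n$ preserving a non-degenerate quadratic form on the simple module of dimension $2n-2$ lies in a Levi subgroup $D_{n-1}$. By \cite{LS04}, an irreducible subgroup of $E_6$ of rank $5$ would be irreducible in $A_1A_5$ or $A_2^3$, which the statements on $A_2$ and $A_5$ forbid.
\end{proof}

The next lemma is used for both theorems.

\begin{lemma}\label{cent}
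Let $H$ be semisimple and irreducible in a Levi subgroup $K$ of $E$, and let $C=C_E(H)^\circ$.
\begin{enumerate}
\item If $K'=A_1$, $A_2$ or $A_4$, then $C=E_7$, $E_6$ or $A_4$ respectively.
\item If $K'=D_n$ with $n=2$, $3$ or $5$, then $C=B_{8-n}$ or $D_{8-n}$, according as $H$ does or does not fix a non-zero vector of the natural module.
\item If $K'=D_4$, then $C=D_4$, $B_4$ or $F_4$, according as $H$ has non-zero fixed vectors in none, one or several of the three $8$-dimensional modules.
\item If $K'=A_5$, then $C=A_1G_2$ if $H\le C_3$, and $C=A_1A_2$ otherwise.
\item If $K'=A_2^2$ or $A_2A_3$, then the simple factors of $C$ have rank at most $2$. If $K'=A_2^2$ and $H$ fixes no non-zero vector in $3\otimes3$ or $3\otimes3^*$, then $C=A_2^2$.
\end{enumerate}
If $p$ is odd, then $C$ is hereditary in \textup{(i)--(iii)}.
\end{lemma}
\begin{proof}
The group $C$ is reductive, has maximal torus $Z=Z(K)^\circ$ and contains $C_E(K')^\circ$. If $\chi$ is a root of $C$, then $\e_\chi^H\ne0$. Up to duality, the remaining summands of $\e$ under $K'C_E(K')^\circ$ are as follows.
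\[
\begin{array}{c|c|l}
K'&C_E(K')^\circ&\text{summands}\\\hline
A_1&E_7&(2;56)\\
A_2&E_6&(3;27)\\
A_4&A_4&(5;10),\ (10;5)\\
D_n&D_{8-n}&(2n;16-2n),\ \text{two of the form (half-spin; half-spin)}\\
A_5&A_2A_1&(6;3,2),\ (15;3,1),\ (20;1,2)\\
A_2^2&A_2^2&(3,1;3,3),\ (1,3;3,3),\ (3,3;3,1),\ (3,3^*;1,3)
\end{array}
\]
Part (i) follows, since an irreducible module of dimension $5$ has no non-zero invariant alternating form.

In (ii), the weights outside $D_{8-n}$ are the $\pm\varepsilon_i$ and the spin weights $\chi$. For the latter, $\langle\varepsilon_i,\chi^\vee\rangle=\pm4/(8-n)$ is not an integer, so they are not roots of $C$. A non-zero fixed vector in the natural module is non-singular by irreducibility. If there is one, then $H\le B_{n-1}$, which commutes with $B_{8-n}$ in $D_8$.

In (iii), the non-zero weights form a root system $F_4$. Fixed vectors in one module give $H\le B_3$, which commutes with $B_4$. Fixed vectors in two give $H\le G_2$, which commutes with $F_4$.

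In (iv), the weights of $(20;1,2)$ are halves of roots of $C$, so are not roots. The weights of $(15;3,1)$ and its dual extend $A_2$ to $G_2$. A non-zero fixed vector in $15=\bigwedge^2(6)$ puts $H$ in $C_3$, which commutes with $A_1G_2$ inside $F_4G_2$.

In (v), for $K'=A_2^2$, only the last two summands and their duals can contribute roots, so all roots lie in a system $G_2^2$. For $K'=A_2A_3$, use the row $D_3$, with $A_2<GL_3\times SO_4<D_5$. The modules $3$, $4$ and $3\otimes4$ have no fixed vectors. The remaining weights lie in $\{\pm t\}\cup B_2$, where $t$ is the weight of $Z$ on the natural $GL_3$-module and $B_2$, orthogonal to $t$, consists of the roots and natural weights of $SO_4$.

Finally, let $p$ be odd. Each $C$ in (i)--(iii) is the derived group of a Levi subgroup, or the connected fixed point subgroup of an involutory automorphism of one ($B_m<D_{m+1}$ or $F_4<E_6$). Now apply Lemma \ref{gen}(iii).
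\end{proof}

Let $X\le P_\lambda\le E$ be simple, with $H=\pi(X)$ cr. Choose a maximal torus $Z$ of $C_E(H)$ containing the image of $\lambda$, and put $K=C_E(Z)$. Call $X$ \emph{rigid} if $X$ and $H$ have the same type, of rank at least $2$, and either $H=K'$ or $H<K'$ is one of
\[G_2<D_4,\qquad B_3<D_4,\qquad B_4<D_5,\qquad C_3<A_5.\]

\begin{lemma}\label{rigid}
If $X$ is rigid, then $X$ is $Q$-conjugate to $H$, and so is cr.
\end{lemma}
\begin{proof}
Here $\pi|_X$ is an isomorphism. Each $\e_\chi$ with $\chi\neq0$ is a tilting $H$-module: it is trivial, minuscule, $T(\omega_1)$ or $T(\omega_1)\oplus k$, or an exterior power of the natural module of $Sp_6$. Apply Lemma \ref{proj}(ii).
\end{proof}

\begin{lemma}\label{c3}
Let $p=3$. A subgroup of type $C_3$ lying in a proper Levi subgroup of $E$ is cr.
\end{lemma}
\begin{proof}
It is enough to treat subgroups of $E_7$, $A_7$ and $D_7$. For the first two use Lemmas \ref{known}(ii) and \ref{mod}(i). The non-trivial simple $C_3$-modules of dimension at most $12$ are $6$-dimensional and symplectic. So if $C_3$ is reducible in $D_7$, its image under a minimal parabolic subgroup is $C_3<A_5$, and it is rigid.
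\end{proof}

The last lemma of this section removes two entries of the original table in \cite{Ste}; compare \cite[Example 2.40]{LST}. We claim no novelty for it, but include a proof.

\begin{lemma}\label{g2}
Let $p=2$. Every subgroup of type $G_2$ in $E_6$ or $F_4$ is cr in that group.
\end{lemma}
\begin{proof}
We first show that $H^1(G_2,M)=0$ for the self-dual module $M=\bigwedge^3L(\omega_1)$. Give the $6$-dimensional module $L(\omega_1)$ a basis $e_{\pm a},e_{\pm b},e_{\pm c}$ of weight vectors, where $a=\omega_1$ and $a+b+c=0$. A non-zero vector of weight $0$ in $M$ determines one $3$-space or a pair of them in $L(\omega_1)$. As $G_2$ is connected and irreducible, it fixes no such vector, so $\Hom(M,k)=0$.

Let $A=k[G_2/A_2]$. The variety $G_2/A_2$ is the affine quadric of octonions of trace $1$ and norm $0$, so filtering by degree gives $A$ a filtration with factors $H^0(n\omega_1)$, $n\ge0$. On $A_2$, the module $M$ is the tilting module $k^2\oplus(3\otimes3)\oplus(3^*\otimes3^*)$. Hence $\dim\Hom(M,A)=2$ and $\Ext^1(M,A)=0$, and there is an exact sequence
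\[0\to\Hom(M,A)\to\Hom(M,A/k)\to\Ext^1(M,k)\to0.\]
Now $\dim\Hom(M,H^0(n\omega_1))$ is the dimension of the space of maximal vectors of weight $n\omega_1$ in $M$. This is $0$ for $n\ge3$ and $1$ for $n=2$. For $n=1$ it is at most $1$, because the weight space is $2$-dimensional and $e_a\wedge e_b\wedge e_{-b}$ is moved by both root subgroups $U_{\pm(b-c)}$. So $\dim\Hom(M,A/k)\le2$, and $\Ext^1(M,k)=0$.

A reducible $G_2$ in $E_6$ has image irreducible in $D_4$ or $A_5$, by Lemma \ref{irr}(i). In the first case it is rigid, and in the second the levels are $M$ and $k$. In $F_4$, after applying the exceptional graph morphism, we may assume that the image lies in a Levi subgroup $C_3$. The levels are then $k$ and a submodule $M_1$ of $M$ with $M/M_1\cong L(\omega_1)$, so $H^1(G_2,M_1)$ embeds in $H^1(G_2,M)=0$. Apply Lemma \ref{proj}(ii).
\end{proof}

\section{Proof of Theorem 2}

The second statement follows from the first, since a simple factor of the product is a simple factor of one of the two groups. By Lemma \ref{gen}, it remains to show that for $p=3$ and $G$ exceptional there is no \emph{counterexample}: a non-cr semisimple subgroup all of whose simple factors are cr. There is none in $G_2$, by Lemma \ref{gen}(v). The groups $F_4$, $E_6$ and $E_7$ are hereditary in $E$, so we may take $G=E$.

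Let $X$ be a counterexample with as few simple factors as possible. Write $X=HY$, where $H$ is any simple factor and $Y$ is the product of the others. Then $H$ and $Y$ are $E$-cr, and $Y$ is not cr in $C=C_E(H)^\circ$. Hence $C$ is not hereditary, and by Lemma \ref{gen}(v) it has a simple factor of rank at least $3$. So if $H$ is irreducible in a Levi subgroup $K$, then $\rk K'\le5$. Lemma \ref{cent} covers every such $K'$ without a factor $A_1$, and excludes them all. Therefore
\begin{equation}\label{a1}
K'\text{ has a factor of type }A_1.
\end{equation}
Since $K'$ is simply connected, $H\cong SL_2$. Its central involution $z$ centralises $X$. The group $C_E(z)$ is hereditary, of type $D_8$ or $A_1E_7$. By Lemma \ref{gen}(vi) it is $A_1E_7$, and the projection of $X$ to $E_7$ is again a counterexample, with no more factors than $X$.

We may thus assume that $X\le E_7=C_E(R)^\circ$, where $R$ is a subsystem subgroup $A_1$. Choose $H$, $Y$ and $z$ afresh. As $Y$ is not cr in $C_{E_7}(H)^\circ$, this group has rank at least $3$. So $H$ is irreducible in a standard Levi subgroup $K$ of $E_7$ with $\rk K'\le4$, and \eqref{a1} holds. If $z$ were not central in $E_7$, its centraliser there would be $A_1D_6$, contradicting Lemma \ref{gen}(vi). So $z$ is central.

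The component of $z$ in a factor $A_2$ of $K'$ is trivial. So is its component in a factor $A_3$, since $H$ acts on the natural module as a tensor product of two twists of $L(1)$. Thus $z=\prod\alpha_i^\vee(-1)$, taken over the isolated nodes of the diagram of $K$. The central involution of $E_7$ is $\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)$. As $\rk K'\le4$, it follows that $K'=A_1^3$, on the nodes $2,5,7$.

This $A_1^3$ centralises a subsystem subgroup $D_4$ of $E_7$, so $K'R=A_1^4$ lies in a Levi subgroup of $E$ of type $D_4$. On its natural module, $HR$ acts as
\[\bigl(L(1)^{[a]}\otimes L(1)^{[b]}\bigr)\perp\bigl(L(1)^{[c]}\otimes L_R(1)\bigr)\]
for some twists $a,b,c$. This is a sum of inequivalent non-degenerate simple modules, so $HR$ is irreducible in $D_4$. By Lemma \ref{cent}(iii), the group $C_{E_7}(H)^\circ=C_E(HR)^\circ$ is hereditary. Hence $Y$ is cr in it, which is the final contradiction.\qed

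\section{Proof of Theorem 1}

A non-cr semisimple subgroup lies in a proper parabolic subgroup, so its rank is less than that of $G$. This disposes of $G=G_2$.

\subsection*{A non-$G$-cr subgroup has its type in Table \ref{t1}: the setting}

Let $X\le G$ be semisimple, non-simple and non-cr. We leave $F_4$ until last, so let $G=E_8$, $E_7$ or $E_6$. Then $G=C_E(R)^\circ$, where $R$ is trivial, a subsystem subgroup $A_1$ or a subsystem subgroup $A_2$ respectively. We will write $X=X_1Y$, with $X_1$ a simple factor and $Y$ the product of the others, and put
\[Y^+=YR,\qquad r=\rk Y^+.\]
Note that $r=1$ forces $G=E_8$ and $Y=A_1$.

\subsection*{The case $p\neq2$}

By Theorem 2 we may choose $X_1$ to be non-cr. Let $Z$ be a maximal torus of $C_E(X_1)$ containing a maximal torus of $Y^+$, and let $M=C_E(Z)$. Then $\rk M'=8-\dim Z\le8-r$. The projection of $X_1$ to some simple factor $M_0$ of $M'$ is non-cr, and $\rk M_0\ge p$ by Lemma \ref{gen}(v). If $r\ge2$, then $M_0$ has the type of a Levi subgroup of $E_7$. So
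\begin{equation}\label{e7}
\text{if $r\ge2$, then $E_7$ has a non-cr subgroup of the type of $X_1$.}
\end{equation}
Let $D$ be the quotient of $C_E(X_1)^\circ$ by its unipotent radical. It has maximal torus $Z$. Its roots are weights of $Z$ on $\e$, and they include the roots of $C_E(M')^\circ$. As $p$ is odd, the image of $Y^+$ in $D$ has the same type as $Y^+$.

\begin{lemma}\label{refl}
Suppose $M'=M_0$ or $M_0A_1$. Let $s$ be the reflection in a root of $D$ which is not a root of $C_E(M')^\circ$. Then $s$ is induced by an element $n\in C_E(X_1)$ acting on $M_0$ as an outer involution, and $C_{M_0}(n)^\circ$ has a simple factor of rank at least $p$.
\end{lemma}
\begin{proof}
Take $n\in C_E(X_1)^\circ$ normalising $Z$ and inducing $s$. As $p$ is odd, we may replace $n$ by its semisimple part, and then $n^2\in Z$. So $F=\langle Z,n\rangle$ is linearly reductive, and $X_1$ is not cr in $C_E(F)^\circ=C_M(n)^\circ$. By Lemma \ref{gen}(v), this group has a simple factor of rank at least $p$.

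Suppose $n$ acted on $M_0$, and hence on $M'$, as an inner automorphism. Then $s$ would be induced by an element of the Weyl group of $E$ fixing every root of $M$. The group of such elements is the Weyl group of $C_E(M')^\circ$, so this contradicts the choice of $s$.
\end{proof}

An outer involution of $A_3$, $A_4$, $A_5$, $D_4$ or $D_5$ has fixed point subgroup of rank $2$, $2$, $3$, $3$ or $4$ respectively.

\case{$p\ge7$}
Since $\rk M_0\le8-r$, we have $p=7$ and $r=1$. By Lemma \ref{known}(i), $X=A_1^2$ or $A_1G_2$ in $E_8$.

\case{$p=5$}
If $r=1$, then $X_1=A_1$, $A_2$ or $B_2$ by Lemma \ref{known}, so $X_1\sub A_3$ and $X$ is in the table. If $r\ge2$, then $X_1=A_1$ by \eqref{e7}.

For $r=2$, the only type missing from the table is $A_1G_2$ in $E_8$. In that case $Y$ is cr by Lemma \ref{known}(iii), so $X_1$ is non-cr in $C_E(Y)^\circ$, which must then have rank at least $5$. This puts $Y=G_2$ in a Levi subgroup of semisimple rank at most $3$, which is impossible.

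For $r\ge3$ we have $M'=A_5$ or $D_5$. By Lemma \ref{refl}, $D=A_1A_2$ or $A_3$. These have no proper semisimple subgroups of maximal rank, so $Y^+=A_1A_2$ or $A_3$. Removing the factor $R$ gives the entries for $E_7$ and $E_6$.

\case{$p=3$}
If $r=1$, then $\rk X_1\le2$ by Lemmas \ref{known}(ii) and \ref{c3}, so $X_1\sub D_5$.

Let $r\ge2$. By \eqref{e7}, $\rk X_1\le2$. A minimal parabolic subgroup of $M$ containing $X_1$ has semisimple rank at most $5$. If $\rk X_1=2$, its Levi factor has no factor $A_1$, so the corresponding modules $\e_\chi$ have dimension at most $20$. By Lemmas \ref{mod}(ii) and \ref{proj}(ii), $X_1$ is not $B_2$ or $G_2$.

Suppose $X_1=A_2$. For $r=2$ all types are in the table. Let $r\ge3$, so that $\rk M'\le5$. By Lemma \ref{mod}(i), $M_0$ is not of type $A$. Nor is it $D_4$, since a reducible $A_2$ in $D_4$ has image a Levi subgroup $A_2$ and is rigid. So $M'=D_5$. As in Lemma \ref{cent}(ii), spin weights are not roots of $D$, so $D=A_3$ or $B_3$. Thus $Y^+=B_3$, $A_3$ or $A_1^3$. Either $G=E_8$ and $Y\sub B_3$, or $G=E_7$ and $X=A_1^2A_2$.

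Suppose $X_1=A_1$. For $r\le3$, the only type missing from the table is $A_1C_3$ in $E_8$. In that case $Y=C_3$ is cr by Lemma \ref{c3}, so $C_E(Y)^\circ$ has a simple factor of rank at least $3$. Hence $Y$ is irreducible in a Levi subgroup of semisimple rank at most $5$, necessarily $A_5$. This contradicts Lemma \ref{cent}(iv).

Now let $r\ge4$, so that $M'=A_3$, $A_1A_3$, $A_4$ or $D_4$. In the first three cases Lemma \ref{refl} gives $D=D_5$, $A_1A_3$ or $A_4$ respectively. In the last case $D=D_4$, $B_4$ or $F_4$.

Suppose $D=F_4$. Then Lemma \ref{refl} gives two outer involutions of $M'$, in different cosets of the inner automorphisms, whose fixed point subgroups have type $B_3$ and contain $X_1$. So $X_1$ fixes non-singular vectors in two of the $8$-dimensional modules, and $X_1\le G_2=C_E(F_4)^\circ$. But $X_1$ is $G_2$-cr by Lemma \ref{gen}(v). So $X_1F_4$, and hence $X_1$, is $E$-cr by Lemma \ref{gen}(ii) and (i). This is a contradiction.

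In the remaining cases $D$ is isogenous to a subgroup of $D_5$, with long root subgroups going to root subgroups. The group $R$ is a subsystem subgroup of $C_E(M')^\circ$. Taking its centraliser in $D_5$ gives $Y\sub D_5$, $A_1A_3$ or $A_1^2$ for $G=E_8$, $E_7$ or $E_6$ respectively.

\subsection*{The case $p=2$}

Call a simple factor $X_1$ of $X$ \emph{active} if there is a cocharacter $\lambda$ of $G$ with the following properties.
\begin{itemize}
\item $X\le P_\lambda$, and $\bar X=\pi(X)$ is cr.
\item The part of $\e$ of positive $\lambda$-weight has an $\bar XR$-composition factor $V$ on which $\pi(Y)R$ acts trivially, with $H^1(X_1,V)\ne0$.
\end{itemize}

\begin{lemma}\label{active}
Let $N$ be trivial or a cr simple factor of $X$. Then $X$ has an active factor other than $N$, for a cocharacter centralising $N$.
\end{lemma}
\begin{proof}
The product $X_0$ of the factors other than $N$ is not cr in $C_0=C_G(N)^\circ$. Choose a cocharacter $\lambda$ of $C_0$ whose parabolic subgroup is minimal subject to containing $X_0$. Then $\pi(X_0)$ is $C_0$-cr, so $\bar X$ is $G$-cr. By Lemma \ref{proj}(ii), some level of this parabolic subgroup of $C_0$ has a composition factor $V$ with $H^1(X_0,V)\ne0$. The group $NR$ acts trivially on $V$. By the K\"unneth formula, exactly one simple factor of $X_0$ acts non-trivially.
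\end{proof}

Let $X_1$ be active. Put $H=\pi(X_1)$, $\bar Y^+=\pi(Y)R$ and $C=C_E(H)^\circ$. Both $H$ and $\bar Y^+$ are cr, being normal in $\bar XR$. Let $S$ be a maximal torus of $\bar Y^+$, and let $Z$ be a maximal torus of $C$ containing $S$ and the image of $\lambda$. Then $H$ is irreducible in $K=C_E(Z)$, and
\begin{equation}\label{rank}
r+\rk K'\le7.
\end{equation}
Moreover, $V$ is a non-trivial $H$-composition factor of some $\e_\chi$ with $\chi\ne0$ and $\chi|_S=0$.

We call the case of equality in \eqref{rank} \emph{tight}. In that case $S=(\ker\chi)^\circ$, and $\bar Y^+$ has maximal rank in $C_C(\lambda)'$, whose roots are the roots of $C$ orthogonal to $\chi$.

By Lemma \ref{proj}(i), $Y^+$ and $\bar Y^+$ have the same type unless $\bar Y^+$ has a factor $C_n$ with $n\ge3$. Also $H\ne K'$ if $\rk H\ge2$, since minuscule modules have no $H^1$.

We show that the type of $X$ is in the table unless $X_1$ is rigid. The case where every active factor is rigid is dealt with afterwards.

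\case{$X_1=A_1$, $r\le4$}
For $G=E_6$ and $E_7$, all types with $\rk Y\le2$ and $\rk Y\le3$ respectively are in the table. For $G=E_8$, recall that $B_aB_b<B_{a+b}$ when $p=2$. Every type of rank at most $4$ occurs in $B_5$, apart from
\[C_3,\quad A_1C_3,\quad A_2^2,\quad A_2G_2,\quad C_4,\quad F_4,\quad G_2^2,\]
and all but the last of these occur in $E_6$.

If $Y=G_2^2$, then each factor $G_2$ of $\bar X$ centralises a torus of rank $4$. By Lemmas \ref{irr}(i) and \ref{cent}(iii), it lies in $D_4$ and has connected centraliser $F_4$. The other factor $G_2$ then centralises a torus of rank $2$ in $F_4$, which is impossible.

\case{$X_1=A_1$, $r\ge5$}
We claim that $\bar Y^+$ is a subsystem subgroup of a Levi subgroup $E_6$, or has maximal rank in $B_5<D_6$.

If $\bar Y^+$ is a subsystem subgroup of $E$, then it commutes with $C_E(S)'$. This group contains $K'$ and the root subgroups corresponding to $\e_\chi$. As $K'$ acts non-trivially on $\e_\chi$, it contains a subsystem subgroup $A_2$, and so $\bar Y^+\le E_6$. Assume then that $\bar Y^+$ is not a subsystem subgroup. By \eqref{rank} and Lemma \ref{irr}(ii), $K'=A_1^2$ or $A_1$.

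If $K'=A_1^2$, the case is tight, $C=D_6$ or $B_6$, and $\chi$ is $\pm\varepsilon_i$ or a spin weight. The roots of $C$ orthogonal to $\chi$ are all roots of $D_6$, unless $C=B_6$ and $\chi=\pm\varepsilon_i$. So the latter holds, and $\bar Y^+$ has maximal rank in $B_5$.

If $K'=A_1$, then $C=E_7$, and $\bar Y^+$ has a trivial composition factor on the part $W$ of the $56$-dimensional module where $\lambda$ has positive weight. Since $\bar Y^+$ is cr and is not a subsystem subgroup, it has rank $5$ and is irreducible in the maximal Levi subgroup $L_0=C_C(\lambda)$. Lemma \ref{irr}(ii) excludes $L_0'=E_6$, $A_6$, $A_2A_4$ and $A_1A_5$. Three cases remain.
\begin{itemize}
\item $L_0'=A_1A_2A_3$. Here $\bar Y^+$ contains the factor $A_2$. The part of $W$ on which $A_2$ acts trivially is a $4$-dimensional $A_3$-module, on which $\bar Y^+$ is irreducible. So there is no trivial composition factor.
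\item $L_0'=A_1D_5$. Here $W=(2,1)\oplus(1,16)$. By Lemma \ref{irr}(iii), $\bar Y^+$ has no zero weight on $W$.
\item $L_0'=D_6$. Here $W$ is the natural module, so $\bar Y^+\le B_5$ by Lemma \ref{irr}(iii).
\end{itemize}
This proves the claim. In particular $\bar Y^+$ has no factor $C_n$ with $n\ge3$, so it has the type of $Y^+$. The group $R$ is generated by long root subgroups of $E_6$ or $B_5$. Taking its centraliser gives $Y\sub E_6$ or $B_5$ for $G=E_8$; $Y\sub A_5$ or $A_1B_3$ for $G=E_7$; and $Y\sub A_2^2$ or $B_2$ for $G=E_6$.

\case{$\rk X_1\ge2$, $r=1$}
Here $X=A_1X_1$ in $E_8$, and $\rk H<\rk K'\le6$. Every simple type of rank at most $4$ occurs in $E_6$. If $\rk H=5$, then $H=B_5$ by Lemma \ref{irr}(ii) and (iii). So $X$ is in the table.

From now on $r\ge2$. Then $\rk K'\le5$, and $H<K'$ is as in Lemma \ref{irr}(i).

\case{$X_1=A_2$}
By Lemma \ref{mod}(ii), $\dim V=9$. So $K'=A_2^2$, and $H$ acts on the two factors with different twists. By Lemma \ref{cent}(v), $C=A_2^2$. The decomposition of $\e$ shows that $\bar Y^+$ has a trivial composition factor on the natural module of one factor of $C$. Hence $Y^+\sub A_1A_2$. So $Y\sub A_1A_2$, $A_2$ or $A_1$ for $G=E_8$, $E_7$ or $E_6$ respectively, and $X$ is in the table.

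\case{$X_1=B_2$}
For $r\le3$, the only type missing from the table is $B_2C_3$ in $E_8$. In that case $\bar Y^+=C_3$ centralises a torus of rank $3$, so it lies in $A_5$ and has connected centraliser $A_1G_2$. This contains no $B_2$.

If $r\ge4$, then $K'=A_3$, $C=B_5$ and the case is tight. As $\chi$ is $\pm\varepsilon_i$ or a spin weight, $\bar Y^+$ has maximal rank in $B_4$ or equals $A_4$. In particular it has no factor $A_2$, so $G\ne E_6$. For $G=E_7$ we get $Y\sub A_1B_2$, and $X$ is in the table. For $G=E_8$, either $Y$ is one of $A_4$, $B_4$, $B_2^2$, $D_4$, or $Y=A_1Y_0$ with $Y_0\sub B_3$. In the latter case $B_2Y_0\sub B_5$. So only $Y=D_4$ needs to be excluded.

In that case $Y$ is rigid, with connected centraliser $D_4$, so $X_1$ is non-cr in $D_4$. Its image under a minimal parabolic subgroup of $D_4$ is $B_2<A_3$. The only level is then a uniserial module $M$ with composition factors $k$, $U$, $k$, where $\dim U=4$. Since $\dim H^1(X_1,U)\le1$, the non-split quotient $M/k$ has vanishing $H^1$, and hence so does $M$. This contradicts Lemma \ref{proj}(ii).

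\case{$X_1=A_3$}
Here $K'=A_5$, $C=A_1G_2$ and the case is tight. The $H$-composition factors of the modules $6$ and $\bigwedge^3(6)$ have dimension $4$ or $6$. By Lemma \ref{mod}(ii), $V$ must occur in $\bigwedge^2(6)$ or its dual, so $\chi$ is a short root of $G_2$. Hence $Y^+=A_1^2$. So $X=A_1^2A_3$ in $E_8$ or $X=A_1A_3$ in $E_7$.

\case{$X_1=G_2$ or $B_3$, with $K'=A_5$}
Again $C=A_1G_2$ and $r=2$, so $Y^+=A_1^2$, $A_2$ or $G_2$. The only types missing from the table are $G_2A_2$ and $G_2^2$ in $E_8$. In these cases $\bar Y^+$ is the subgroup $A_2$ or $G_2$ of the first factor of $G_2F_4$. So $Y$ is rigid, with connected centraliser $E_6$ or $F_4$. By Lemmas \ref{g2} and \ref{gen}(ii), $X$ is cr, a contradiction.

\case{Every active factor is rigid}
By Lemma \ref{irr}(i), the only cases not yet treated are those in which $X_1$ is rigid of type $G_2$, $B_3$, $B_4$ or $C_3$. We may assume that this holds for every active factor, and we choose $X_1$ of type $C_3$ if possible. Then $X_1$ is cr, and $C_E(X_1)^\circ=F_4$, $B_4$, $B_3$ or $A_1G_2$ respectively.

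Lemma \ref{active} with $N=X_1$ gives a second active factor $X_2$, whose image lies in a proper Levi subgroup of $C_E(X_1)^\circ$. Hence $X_1\ne B_4$. If $X_1=C_3$, then $X_2$ is the factor $G_2$ of $A_1G_2$. Otherwise $X_2=G_2$ or $B_3$, and its image is irreducible in a Levi subgroup $B_3$ or $C_3$. In each case no non-trivial semisimple subgroup of the Levi subgroup commutes with the image of $X_2$. So $G=E_8$ and $X=X_1X_2$.

The types $G_2B_3$ and $B_3^2$ are in the table. For $C_3G_2$ and $G_2^2$, the group $X_2$ is cr in $C_E(X_1)^\circ$, by Lemma \ref{g2} in the second case. So $X$ is cr, a contradiction.

\subsection*{The case $G=F_4$}

By Lemmas \ref{known}(i) and \ref{gen}(vi), $p\le3$. If $p=3$, then $F_4$ is hereditary in $E_6$, so $X=A_1^2$ or $A_1^3$. A non-cr simple factor lies in a Levi subgroup of semisimple rank at least $3$ which centralises a maximal torus of the other factors. Hence $X=A_1^2$. If $p=2$, then the only non-simple type of rank at most $3$ missing from the table is $A_1G_2$, and this occurs in no proper Levi subgroup of $F_4$.

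\subsection*{Each type in Table \ref{t1} occurs}

In a classical group, a cr subgroup acts semisimply on the natural module; for $B_n$ with $p=2$ we mean the simple module of dimension $2n$. So each subgroup $X_1$ in the following table is non-cr in a Levi subgroup of $G$, using Lemma \ref{known} for the first and last rows. The table gives a subgroup $M$ of $G$ commuting with $X_1$. By Lemma \ref{gen}(i), $X_1Y$ is non-$G$-cr for every semisimple $Y\le M$.
\[
\begin{array}{c|l|cccc}
p&X_1&F_4&E_6&E_7&E_8\\\hline
7&A_1\text{ or }G_2\text{ in }E_7&&&&A_1\\\hline
5&A_1<A_5\text{ via }V(5)&&A_1&A_2&A_1A_2\\
&A_1<D_5\text{ via }T(8)&&&&A_3\\\hline
3&A_1<A_3\text{ via }V(3)&&A_1^2&A_1A_3&D_5\\
&A_1<C_3<A_5\text{ via }L(1)\otimes L(2)&A_1&&G_2&\\
&A_2<B_4<D_5\text{ via }L(10)\otimes L(01)&&&&B_3\\\hline
2&A_1<A_2\text{ via }V(2)&A_2&A_2^2&A_5&E_6\\
&A_1<B_2<A_3\text{ via }L(1)\otimes L(1)&B_2&B_2&A_1B_3&B_5\\
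&A_2<A_5\text{ via }V(20)&&&A_2&A_2\\
&B_2<A_4\text{ via }V(10)&&&A_2&A_4\\
&B_3\text{ in }E_6&&&&A_2
\end{array}
\]
In $F_4$ the Levi subgroups are $C_3$, $A_2$ and $B_2$ respectively. In $E_7$ we use the class of $A_5$ with connected centraliser $A_2$. The module $T(8)$ is orthogonal, as it is a non-degenerate summand of $L(4)\otimes L(4)$; see \cite[\S5]{Ste}.

The remaining types all have $p=2$. Take $N$ to be one of the cr subgroups $B_2<A_3$, $G_2<D_4$ or $B_3<D_4$. Lemma \ref{cent} gives $C_E(N)^\circ$, and hence $C_G(N)^\circ$.
\[
\begin{array}{c|c|c|l}
G&N&C_G(N)^\circ&Y\\\hline
E_6&G_2&A_2&A_1\\
E_7&G_2&C_3&B_2\\
E_7&B_2&A_1B_3&B_2,\ A_1B_2\\
E_8&B_2&B_5&B_2,\ G_2,\ B_3,\ B_4,\ B_2^2\\
E_8&B_3&B_4&G_2,\ B_3
\end{array}
\]
In the first row, embed $Y$ via $V(2)$. In the others, embed $B_m$ in $D_{m+1}$ as the stabiliser of a non-singular vector, $G_2$ in $B_3<D_4$, and $B_2^2$ in $B_4<D_5$. Then some simple factor of $Y$ has the non-semisimple summand $T(\omega_1)$ on the natural module of the relevant classical factor of $C_G(N)^\circ$. So $Y$ is not cr in $C_G(N)^\circ$, and $NY$ is non-$G$-cr by Lemma \ref{gen}(ii). (The example of type $B_3^2$ is due to Litterick and Thomas \cite{LT23}.)

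Every type in Table \ref{t1} has now been constructed, and Theorem 1 is proved.\qed

\end{document}
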